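# A Short Proof of Network Simplification for the Gaussian $N$-Relay Diamond Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazaroglu, Özgür and Fragouli proved that some $k$ relays of a Gaussian $N$-relay diamond network retain a fraction $\frac{k}{k+1}$ of the cut-set bound, up to an additive constant, and that this fraction cannot be raised. Their proof selects the relays recursively and then invokes noisy network coding. We give a direct proof of both statements. Each relay is selected by its own threshold test and forwards one layer of a superposition code with explicit powers. The only results assumed are textbook facts: the cut-set bound, the Gaussian entropy bound and successive decoding. The term $1.3k$ in the original gaps is replaced by at most $\log(k+1)$.

## I. Introduction

Suppose that a source reaches its destination through $N$ parallel wireless relays, and that only $k$ of them may be switched on. How much of the capacity survives? Nazaroglu, Özgür and Fragouli [1] showed that the capacity $C_k$ of the best $k$-relay subnetwork always satisfies

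$$
C_k\ \ge\ \frac{k}{k+1}\,\overline C-1.3k-\frac{k}{k+1}\,G_N, \tag{1}
$$

where $\overline C$ is the cut-set bound of the full network and

$$
G_N=\max\Big(3\log N-\log\tfrac{27}{4},\ 2\log N\Big).
$$

They also constructed networks of capacity $C$ in which

$$
C_k\ \le\ \frac{k}{k+1}\,C+1.3k+G_k. \tag{2}
$$

The proof of (1) in [1] builds a subnetwork one relay at a time. The requirement on each new relay depends on the relays already found, and a case analysis shows that the process stops within $k$ steps. The authors then verify that all cuts of the subnetwork are large, and use noisy network coding [2] to turn these cut values into a rate.

We prove (1) in two shorter steps. Divide $\overline C$, less a constant, into $k+1$ units. First, for each $j=1,\dots,k$, a single cut shows that some relay has at least $j$ units of capacity from the source and at least $k+1-j$ units to the destination. Second, this relay is strong enough on both hops to carry the $j$th of $k$ superposed layers, each worth one unit. Thus $k$ of the $k+1$ units are delivered.

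There is no recursion, and the cuts of the selected subnetwork are never examined. The same code, with $k+1$ layers, proves (2).

## II. Related Work and Positioning

The theorem is due to [1], and so are three of our ingredients:

- The cut estimate in Lemma 1, which we reprove in the Appendix.
- The idea of finding a relay by a threshold cut. It is used in [1] for $k=1,2$, and with adaptively chosen thresholds in the general recursion.
- The extremal network, whose source-side capacities we shift by a constant.

Two later papers give other proofs of special cases. Cardone, Ezzeldin, Fragouli and Tuninetti [3] obtain the fraction for $k=N-1$ from submodularity. Ezzeldin, Sengupta and Fragouli [4] recover $k=1$, with a different gap, from a theorem on routing. We know of no earlier proof for general $k$ other than that of [1].

Our code is a form of partial decode-and-forward. Avestimehr, Diggavi and Tse [5] analyzed this strategy for two relays, and their deterministic model is the source of the picture of signal levels used below. Chern and Özgür [6] showed that it comes within $2\log N$ bits of $\overline C$, using uplink–downlink duality and Edmonds' polymatroid intersection theorem. They also discuss explicit layer powers in an example. Li and Kim [7] refined the scheme using nested message sets. As noted in [1], the results of [6] already make the term $1.3k$ logarithmic.

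The coding technique is therefore not new. Our contribution is the observation that $k$ fixed, equally spaced thresholds select the relays, and that relays selected in this way can all carry the same rate. This removes the recursion of [1]. It also removes the need for a general capacity approximation such as [2] or [6].

## III. Model

Write $[N]=\{1,\dots,N\}$ and take logarithms to base 2. In each channel use, relay $i\in[N]$ and the destination receive

$$
Y_i=h_{is}X_s+Z_i,\qquad Y_d=\sum_{i\in[N]}h_{id}X_i+Z .
$$

The relays are full-duplex and causal, and the complex coefficients are fixed and known to all nodes. We absorb the SNR into the coefficients. Each transmitter then has average power at most 1, and the noises are i.i.d. $\mathcal{CN}(0,1)$. The link capacities are

$$
R_{is}=\log(1+|h_{is}|^2),\qquad R_{id}=\log(1+|h_{id}|^2).
$$

Let $C$ be the capacity of the network, and let $C_k$ be the largest capacity obtainable when all but $k$ relays are silent. With $\overline\Lambda=[N]\setminus\Lambda$, the cut-set bound [8] states that

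$$
C\le\overline C:=\sup\ \min_{\Lambda\subseteq[N]} I(X_s,X_\Lambda;\,Y_d,Y_{\overline\Lambda}\mid X_{\overline\Lambda}),
$$

where the supremum is over joint input distributions that meet the power constraints.

## IV. Main Result

**Theorem 1.** *For $1\le k\le N$, every Gaussian $N$-relay diamond network satisfies*

$$
C_k\ \ge\ \frac{k}{k+1}\big(\overline C-G_N-\log k\big). \tag{3}
$$

*For $1\le k<N$, there are $N$-relay networks with arbitrarily large $C$ for which*

$$
C_k\ \le\ \frac{k}{k+1}\,C+\log(k+1)+G_k. \tag{4}
$$

**Remark 1.** Since $\log k\le\log(k+1)\le k$, these bounds imply (1) and (2), which together form [1, Theorem 1]. For $k=N$ we have $C_k=C$, so (2) can hold only for bounded $C$; it holds when all gains are zero. For $k=1$, inequality (3) is the sharper bound of [1, Remark 1].

Section V records the one estimate on $\overline C$ that we need. Section VI proves the theorem.

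## V. Bounding the Cut-Set Bound

Up to a constant, a cut is worth no more than its strongest link on each hop. A maximum over the empty set is taken to be 0.

**Lemma 1.** *For every $\Lambda\subseteq[N]$,*

$$
\overline C\ \le\ \max_{i\in\Lambda}R_{id}+\max_{i\in\overline\Lambda}R_{is}+G_N .
$$

This is a routine entropy calculation, given in the Appendix.

## VI. $k$ Layers Carry a Fraction $\frac{k}{k+1}$ of the Capacity

To see the idea, picture each signal as a stack of levels of $R$ bits. A relay with $R_{is}\ge jR$ hears the top $j$ levels sent by the source. If also $R_{id}\ge(k+1-j)R$, it can reach the $(k+1-j)$th level above the noise at the destination. It can therefore copy the first of these levels, the $j$th from the top, onto the second. Different values of $j$ use different levels on both hops, so $k$ such relays carry $kR$ bits.

The following two lemmas supply the relays and the code.

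**Lemma 2.** *If $x,y>0$ and $x+y\le\overline C-G_N$, then some relay $i$ has $R_{is}\ge x$ and $R_{id}\ge y$.*

**Lemma 3.** *Let $R>0$, and let $i_1,\dots,i_k$ be relays, not necessarily distinct, such that*

$$
R_{i_js}\ge jR+\log k,\qquad R_{i_jd}\ge(k+1-j)R\qquad(j\in[k]). \tag{5}
$$

*Then the subnetwork formed by these relays has capacity at least $kR$.*

*Proof of Theorem 1.* Put

$$
R=\frac{\overline C-G_N-\log k}{k+1}.
$$

If $R\le0$, then (3) is trivial. Otherwise, for each $j\in[k]$, the two thresholds in (5) are positive and sum to $\overline C-G_N$. Lemma 2 provides a relay $i_j$ that meets them, and Lemma 3 gives $C_k\ge kR$. This is (3).

For (4), take any $R>0$ and set

$$
R_{is}=iR+\log(k+1),\qquad R_{id}=(k+2-i)R\qquad(i\in[k+1]).
$$

Give all other relays zero gains. Lemma 3, with $k+1$ in place of $k$, shows that $C\ge(k+1)R$.

Any set $\Gamma$ of $k$ relays omits some $j\in[k+1]$. Apply Lemma 1 to the $k$-relay network $\Gamma$, with $\Lambda=\{i\in\Gamma:i>j\}$. The remaining relays of $\Gamma$ have $i<j$, so the capacity of $\Gamma$ is at most

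$$
(k+1-j)R+\big[(j-1)R+\log(k+1)\big]+G_k=kR+\log(k+1)+G_k .
$$

Since $kR\le\frac{k}{k+1}C$, this is (4). $\square$

*Proof of Lemma 2.* Suppose there is no such relay, and let $\Lambda=\{i:R_{id}<y\}$. Every relay outside $\Lambda$ then has $R_{is}<x$. Lemma 1 gives $\overline C<y+x+G_N$, a contradiction. $\square$

For Lemma 3 we use successive decoding in its standard form [9, Ch. 6]. Let $k$ independent messages, each of rate below $\log q$, be encoded with independent i.i.d. Gaussian codebooks. Suppose a receiver observes the sum of the codewords in unit Gaussian noise. Let codeword $l$ arrive with power $t_{l-1}-t_l$, where $t_0\ge\dots\ge t_k=0$. Then the receiver can decode messages $1,\dots,j$ with vanishing error probability, provided that

$$
t_{l-1}-q\,t_l\ \ge\ q-1\qquad\text{for } l=1,\dots,j. \tag{6}
$$

Indeed, once the earlier codewords are subtracted, codeword $l$ is seen in Gaussian noise of variance $1+t_l$. That channel has capacity $\log\frac{1+t_{l-1}}{1+t_l}$, and (6) says that this is at least $\log q$.

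*Proof of Lemma 3.* Let $q=2^R$. Split the message into $k$ layers of equal rate below $R$. Relay $i_j$ will decode layer $j$ and forward it during the next block.

*First hop.* The source superposes the layers, giving layer $l$ the power $p_{l-1}-p_l$, where

$$
p_l=\Big(1-\frac lk\Big)q^{-l}\qquad(l=0,\dots,k).
$$

This sequence decreases from 1 to 0, so the total power is 1. At relay $i_j$ we have $t_l=ap_l$, where $a=|h_{i_js}|^2\ge kq^j-1$ by (5). For $l\le j$,

$$
t_{l-1}-q\,t_l=\frac{a}{k\,q^{\,l-1}}\ \ge\ \frac{kq^j-1}{k\,q^{\,j-1}}\ \ge\ q-1 .
$$

Thus (6) holds, and relay $i_j$ decodes layers $1,\dots,j$.

*Second hop.* Now put

$$
t_l=q^{k-l}-1\qquad(l=0,\dots,k).
$$

For each $j$, relay $i_j$ re-encodes layer $j$ with a new codebook, scaled to arrive at the destination with power $t_{j-1}-t_j$. A relay in charge of several layers sends the sum of their codewords. Condition (6) holds with equality for every $l$, so the destination decodes all $k$ layers.

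To check the power constraint of a selected relay $i$, let $j$ be the smallest index with $i_j=i$. Its codewords arrive with total power at most

$$
\sum_{l=j}^k(t_{l-1}-t_l)=q^{k+1-j}-1\ \le\ |h_{id}|^2,
$$

by (5). Its transmit power is therefore at most 1.

The usual random coding conventions finish the proof. Since the layer rates are strictly below $R$, all powers may be reduced slightly. A node whose block would still violate its power constraint sends zero, an event of vanishing probability. Sending $B$ messages takes $B+1$ blocks, and a union bound covers the finitely many decoding steps. Letting the block length and then $B$ grow achieves every rate below $kR$. $\square$

**Remark 2.** The result of [1] is also used in a purely combinatorial form [1, Lemma 1]. We did not need it, but the same selection proves it. For $\Gamma\subseteq[N]$, let

$$
\omega(\Gamma)=\min_{\Lambda\subseteq\Gamma}\Big(\max_{i\in\Lambda}R_{id}+\max_{i\in\Gamma\setminus\Lambda}R_{is}\Big),
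$$

and suppose that $R=\omega([N])/(k+1)>0$. The argument of Lemma 2 gives, for each $j\in[k]$, a relay $i_j$ with $R_{i_js}\ge jR$ and $R_{i_jd}\ge(k+1-j)R$. Put $\Gamma=\{i_1,\dots,i_k\}$.

Given $\Lambda\subseteq\Gamma$, let $j$ be the largest index with $i_j\notin\Lambda$, or $j=0$ if there is none. The second maximum is at least $jR$. The first is at least $(k-j)R$, because $i_{j+1}\in\Lambda$ when $j<k$. Hence $\omega(\Gamma)\ge\frac{k}{k+1}\,\omega([N])$.

## VII. Conclusions

The fraction $\frac{k}{k+1}$ counts the ways of splitting $k+1$ units between two hops so that each hop receives a positive whole number of units. There are $k$ such splits. The cut-set bound guarantees a relay for each of them, and each split carries one unit of rate.

## Appendix: Proof of Lemma 1

Fix $\Lambda$ and an admissible input distribution, and put $V=\sum_{i\in\Lambda}h_{id}X_i+Z$. Given $X_{\overline\Lambda}$, the variables $Y_d$ and $V$ differ by a known shift. Hence

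$$
\begin{aligned}
I(X_s,X_\Lambda;Y_d,Y_{\overline\Lambda}\mid X_{\overline\Lambda})
&=h(V,Y_{\overline\Lambda}\mid X_{\overline\Lambda})-h(Z,Z_{\overline\Lambda})\\
&\le \big[h(V)-h(Z)\big]+\big[h(Y_{\overline\Lambda})-h(Z_{\overline\Lambda})\big]\\
&\le \log\Big(1+\Big(\sum_{i\in\Lambda}|h_{id}|\Big)^2\Big)+\log\Big(1+\sum_{i\in\overline\Lambda}|h_{is}|^2\Big).
\end{aligned}
$$

The last step uses the Gaussian entropy bound $h(W)\le\log\det(\pi e\,\mathbb E[WW^*])$ twice. For $V$, the triangle inequality in $L^2$ gives $\mathbb E|V|^2\le1+(\sum_{i\in\Lambda}|h_{id}|)^2$. For $Y_{\overline\Lambda}$, the second-moment matrix is at most $I+uu^*$ with $u=(h_{is})_{i\in\overline\Lambda}$, and $\det(I+uu^*)=1+\|u\|^2$.

Let $m=|\Lambda|$. Replacing every summand by the largest one in its sum bounds the last line by

$$
\max_{i\in\Lambda}R_{id}+\max_{i\in\overline\Lambda}R_{is}+\log\big(\max(1,m)^2\,\max(1,N-m)\big).
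$$

The argument of the final logarithm is $N$ if $m=0$, and $N^2$ if $m=N$. Otherwise it is $m^2(N-m)$, which is at most $4N^3/27$ by the arithmetic–geometric mean inequality for $m/2,\ m/2,\ N-m$. The logarithm is thus at most $G_N$. The bound holds for every input distribution, so it holds for $\overline C$. $\square$
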